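\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{The Critical Exponent and Critical Intensity for Keller--Segel Systems with Superlinear Noise}
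\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Zhang showed that the It\^o noise $\sigma_0u^r\,\mathrm dW_t$ prevents blow-up in Keller--Segel systems when $r>3/2$. We extend their theorem to $r=3/2$ for the fully parabolic system in every dimension, under a condition $\sigma_0^2\ge c_d\chi$. We then prove that the exponent cannot be lowered. For $1<r<3/2$ and every $\sigma_0>0$, blow-up occurs with probability close to one for suitable data on a ball. This holds for the parabolic--elliptic system when $d\ge2$, and for the fully parabolic system with small relaxation time when $d\ge3$. Finally, at $r=3/2$, the known sufficient condition $\sigma_0^2\ge2\chi$ for the parabolic--elliptic system is necessary in dimension four, and its constant is optimal in dimension three.
\end{abstract}

\section{Introduction}

In the Keller--Segel model \cite{KS}, cells diffuse and climb the gradient of a chemical which they produce. In dimensions $d\ge2$ the density may become infinite in finite time \cite{JL,Winkler}. For $d\ge3$ the parabolic--elliptic system has an explicit self-similar singular solution \cite{BCKSV}, whose stability is studied in \cite{GS,CoZ}. The amount of logistic damping needed to exclude singularities is examined in \cite{Fuest,LWZ}. We ask the corresponding question for noise.

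On a smooth bounded domain $\D\subset\R^d$ we consider
\begin{equation}\label{eq:model}
\begin{cases}
\mathrm du=[\Delta u-\chi\diver(u\nabla v)]\dd t+\sigma_0u^r\dd W_t&\text{in }\D,\\
\tau\partial_tv=\Delta v-v+u&\text{in }\D,\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\D,
\end{cases}
\end{equation}
where $\chi,\sigma_0>0$, $r>1$, $\tau\ge0$, and $W$ is a real Brownian motion. Chen and Zhang \cite{CZ} proved global well-posedness for $r>3/2$. At $r=3/2$ they proved it when $d=2$, and when $\tau=0$ and $\sigma_0^2\ge2\chi$. Their results leave open the fully parabolic endpoint for $d\ge3$, and they do not say whether $3/2$ or $2\chi$ is a true threshold. We reach that endpoint, show that $3/2$ is optimal in every dimension $d\ge2$, and show that $2\chi$ is optimal for $d=3,4$.

Linear multiplicative noise does not prevent blow-up \cite{MST}, while noise depending superlinearly on a norm of the solution can \cite{WLH}. For heat equations with superlinear space--time white noise, explosion has been proved by following the solution through a sequence of growing levels \cite{MS,SZ}. Our blow-up proofs share this outline. We know of no earlier blow-up result for \eqref{eq:model} with $r>1$.

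The proof in \cite{CZ} compares $u$ with one scalar diffusion, and loses a logarithm because maximal regularity fails in $L^\infty$. We instead apply a scalar estimate to each value of the rearranged density. This gives a bound in a Lorentz space, where maximal regularity holds. (Rearrangements were used for the deterministic system in \cite{DN}.) For $r<3/2$ the noise is subcritical, and we show that collapse survives it from one scale to the next. At $r=3/2$, and where diffusion is negligible, $u^{-1/2}$ follows a flow of Bessel processes. We find many times at which this flow reproduces a given class of profiles on a smaller scale, and conclude by a branching argument. These times are counted by reversing the flow and changing the measure, a method borrowed from the theory of SLE \cite{RS,Lawler}.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:prelim} the common tools. Section~\ref{sec:pp} proves global existence. Sections~\ref{sec:high} and~\ref{sec:two} treat $r<3/2$, and Section~\ref{sec:crit} treats the critical intensity. Notation introduced in Sections~\ref{sec:pp}--\ref{sec:crit} is local to each section.

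\section{Main results}\label{sec:main}
\subsection{Setting and solutions}
We use the framework of \cite{CZ}. The data are deterministic and nonnegative, with $u_0\in C(\overline\D)$ and, if $\tau>0$, $v_0\in C^2(\overline\D)$ and $\partial_\nu v_0=0$. We write $(u,v)$ for the maximal nonnegative mild solution and $\zeta$ for its lifetime. The system is \emph{globally well-posed} if $\zeta=\infty$ almost surely for all such data.

\subsection{Global well-posedness}
\begin{theorem}[The fully parabolic endpoint]\label{thm:global}
For every $d\ge1$ there is a constant $c_d$, depending only on $d$, such that \eqref{eq:model} is globally well-posed whenever $r=3/2$, $\tau>0$ and $\sigma_0^2\ge c_d\chi$.
\end{theorem}

\subsection{Blow-up}
In the remaining statements $\D$ is the unit ball.

\begin{theorem}[Blow-up for $r<3/2$]\label{thm:sub}
For $d\ge3$ there is $\tau_d>0$ with the following property. Let $1<r<3/2$ and $\chi,\sigma_0>0$. Suppose that $d=2$ and $\tau=0$, or that $d\ge3$ and $0\le\tau\le\tau_d$. Then for every $\eps>0$ there are smooth radial data with $\Prob(\zeta\le\eps)\ge1-\eps$.
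\end{theorem}

\begin{theorem}[Blow-up for $r=3/2$]\label{thm:crit}
Let $r=3/2$ and $\tau=0$. Suppose that $d=4$ and $0<\sigma_0^2<2\chi$, or that $d=3$ and $2\chi/17<\sigma_0^2<2\chi$. There is $p_0>0$ such that, for every $\eps>0$, some smooth radial $u_0$ gives $\Prob(\zeta\le\eps)\ge p_0$.
\end{theorem}

Together with \cite[Theorems 2.1 and 2.2]{CZ}, these results give the following.

\begin{corollary}\label{cor}
Let $\tau=0$ and $d\ge2$. The least exponent for which some $\sigma_0$ makes \eqref{eq:model} globally well-posed is $r=3/2$. The same is true if $d\ge3$ and $0<\tau\le\tau_d$. For $\tau=0$, global well-posedness holds
\begin{itemize}
\item in dimension two, if and only if $r\ge3/2$;
\item in dimension four, if and only if $r>3/2$, or $r=3/2$ and $\sigma_0^2\ge2\chi$.
\end{itemize}
The last criterion also holds in dimension three, except possibly when $r=3/2$ and $\sigma_0^2\le2\chi/17$.
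\end{corollary}

\begin{remark}
We do not settle that exceptional range, nor the necessity of $\sigma_0^2\ge2\chi$ for $d\ge5$. For $\tau>0$ we do not find the best $c_d$, and we do not prove blow-up when $d=2$ or $\tau>\tau_d$.
\end{remark}

\section{Local well-posedness and preliminary estimates}\label{sec:prelim}

\begin{proposition}[{\cite[Propositions 3.4, 3.5, Lemma 3.6, Appendix B]{CZ}}]\label{prop:local}
The maximal solution exists and is pathwise unique. On compact subintervals of $[0,\zeta)$, $u$ belongs to $L^2_tH^1_x$, $\nabla v$ is bounded, and $\Delta v$ is continuous. There is $P<\infty$ such that $\limsup_{t\uparrow\zeta}\|u(t)\|_P=\infty$ almost surely on $\{\zeta<\infty\}$. The mass satisfies $\mathrm d\|u\|_1=\sigma_0\|u\|_r^r\dd W$.
\end{proposition}

By uniqueness, radial data give radial solutions. Our estimates are uniform over classes of initial states, and we apply them conditionally after stopping times. All computations are first stopped before $\zeta$.

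A continuous local martingale $N$ with $N_0=0$ is a time-changed Brownian motion. Hence
\begin{equation}\label{eq:mart}
\Prob\bigl(\inf N\ge-a,\ \sup N\vee[N]_\infty^{1/2}\ge b\bigr)\le2a/b .
\end{equation}
Suppose that $E,f\ge0$, that $\mathrm dE\le(KE+f)\dd t+\mathrm dN$ on $[0,3]$, and that $E(0)+\int f\le a$. Applying \eqref{eq:mart} to $\int e^{-Kt}\dd N$ gives
\begin{equation}\label{eq:gron}
\Prob\bigl(\sup E\vee[N]_3^{1/2}\ge b\bigr)\le C_Ka/b .
\end{equation}

\begin{lemma}[Kato inequality]\label{lem:kato}
Let $r=3/2$, and let $U\ge0$ solve $\mathrm dU=\lambda(t)U\dd t+\sigma_0U^{3/2}\dd W$ with $\lambda$ progressive and locally bounded. Put $w=\pm(u-U)$. Let $\phi\ge0$ be adapted, $C^1$ in time and $C^2$ in space, with $\partial_\nu\phi=0$. Then
\begin{align*}
\mathrm d\int w_+\phi\le{}&\Bigl[\int w_+(\phi_t+\Delta\phi+\chi\nabla v\cdot\nabla\phi)\pm U\int_{w>0}(-\chi\Delta v-\lambda)\phi\Bigr]\dd t\\
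&+\sigma_0\Bigl[\int_{w>0}|u^{3/2}-U^{3/2}|\phi\Bigr]\dd W .
\end{align*}
\end{lemma}
\begin{proof}
The drift of $w$ is $\Delta w-\chi\diver(w\nabla v)\pm U(-\chi\Delta v-\lambda)$. Apply It\^o's formula to $\int f_\delta(w)\phi$, where $f_\delta$ is a convex approximation of $w_+$ with $0\le f_\delta''\le2\delta^{-1}\ind_{(0,\delta)}$. After localization the It\^o correction is $O(\delta)$, and
$\chi\int f_\delta''w\phi\,\nabla w\cdot\nabla v\le\int f_\delta''\phi|\nabla w|^2+O(\delta)$. Let $\delta\to0$.
\end{proof}

\section{The fully parabolic system}\label{sec:pp}
Let $r=3/2$ and $\tau>0$. Write $f^*$ for the decreasing rearrangement of $|f|$. For $0<s<|\D|$,
\begin{equation}\label{eq:rear}
f^{**}(s):=\frac1s\int_0^sf^*=\min_{k\ge0}\Bigl\{k+\frac1s\int_\D(|f|-k)_+\Bigr\},
\end{equation}
and the minimum is attained at $k=f^*(s)$. Put $g=\chi(-\Delta v)_+$ and
$\vartheta=T\wedge\inf\{t:\|u\|_\infty+\|\Delta v\|_\infty\ge n\}$.

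\begin{lemma}\label{lem:rear}
For every $s\in(0,|\D|)$,
\[
\frac{\sigma_0^2}4\,\E\int_0^\vartheta u^{**}(s)^{3/2}\dd t\le2\|u_0\|_\infty^{1/2}+\E\int_0^\vartheta u^{**}(s)^{1/2}g^{**}(s)\dd t .
\]
\end{lemma}
\begin{proof}
Partition $[0,T]$. On each interval $[t_i,t_{i+1})$ let $U$ solve the equation in Lemma~\ref{lem:kato} with $\lambda=g^*(t,s)$ and $U(t_i)=u^*(t_i,s)$. Put $X=U+s^{-1}\int(u-U)_+$. By \eqref{eq:rear}, $X$ can only jump downwards at the times $t_i$. Between them, Lemma~\ref{lem:kato} with $\phi=1$ gives
\[
\mathrm dX\le U\Bigl[\lambda+\frac1s\int(g-\lambda)_+\Bigr]\dd t+\sigma_0H\dd W\le Xg^{**}\dd t+\sigma_0H\dd W .
\]
Here, by \eqref{eq:rear} and Jensen's inequality,
\[
H=U^{3/2}+\frac1s\int(u^{3/2}-U^{3/2})_+\ge(u^{3/2})^{**}\ge(u^{**})^{3/2}.
\]
It\^o's formula for the nonnegative process $2(\delta+X)^{1/2}$ yields
\[
\frac{\sigma_0^2}4\,\E\int_0^\vartheta\frac{(u^{**})^3}{(\delta+X)^{3/2}}\dd t\le2(\delta+\|u_0\|_\infty)^{1/2}+\E\int_0^\vartheta(\delta+X)^{1/2}g^{**}\dd t .
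\]
The process $u^*(t,s)$ is continuous. As the mesh tends to zero, $X(t)$ therefore tends to $u^{**}(t,s)$ in probability, while $\E X(t)$ stays bounded. Pass to this limit and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $p=2d$ and
$\|f\|_Y^{3/2}=\int_0^{|\D|}f^{**}(s)^{3/2}s^{3/(2p)-1}\dd s$.
This is the Lorentz space $L^{p,3/2}$, which embeds in $L^p$.

The generator of a symmetric semigroup that is contractive on every Lebesgue space of a $\sigma$-finite measure has maximal $L^{q}(0,\infty;L^{p'})$ regularity for all $1<p',q<\infty$ \cite{Lamberton,Dore}. For $I-\Delta_N$ the constants are bounded independently of $\D$, as one sees by applying this theorem to a disjoint union of domains. Rescaling time shows that they do not depend on $\tau$. Real interpolation \cite{BL} gives
\[
\bigl(L^{3/2}_tL^{3/2},L^{3/2}_tL^{3d}\bigr)_{\theta,3/2}=L^{3/2}_tY
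\]
for the appropriate $\theta$. Applying the resulting estimate pathwise to the source $\ind_{t<\vartheta}u$, we get
\begin{equation}\label{eq:mr}
\|\Delta v\|_{L^{3/2}(0,\vartheta;Y)}\le C_d\|u\|_{L^{3/2}(0,\vartheta;Y)}+C(T,v_0).
\end{equation}
Let $I^{3/2}=\E\int_0^\vartheta\|u\|_Y^{3/2}\dd t<\infty$. Integrate Lemma~\ref{lem:rear} against $s^{3/(2p)-1}\dd s$, and use H\"older's inequality and \eqref{eq:mr}:
\[
\tfrac14\sigma_0^2I^{3/2}\le C+\chi I^{1/2}(C_dI+C).
\]
If $\sigma_0^2\ge c_d\chi$ with $c_d=5C_d$, then $I$ is bounded independently of $n$. Hence $\Gamma:=1+\|u\|_p^{3/2}+\|\Delta v\|_p^{3/2}$ is almost surely integrable on $[0,T\wedge\zeta)$.

We finish as in \cite[Section 7]{CZ}. For $w=u^{P/2}$, with $P\ge2$ as in Proposition~\ref{prop:local},
\[
\mathrm d\|w\|_2^2+2\|\nabla w\|_2^2\dd t\le C\int(u+|\Delta v|)w^2\dd x\dd t+\mathrm dN
\]
for a local martingale $N$. The Gagliardo--Nirenberg inequality gives
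$\int fw^2\le\delta\|w\|_{H^1}^2+C_\delta\|f\|_p^{4/3}\|w\|_2^2$. Thus $\exp(-C\int_0^t\Gamma)\|u(t)\|_P^P$ is a nonnegative local supermartingale, and so has bounded paths. Proposition~\ref{prop:local} gives $\zeta>T$ almost surely.
\end{proof}

\section{Blow-up for \texorpdfstring{$r<3/2$}{r<3/2} in dimensions \texorpdfstring{$d\ge3$}{d>=3}}\label{sec:high}
Multiplying $u$ and $v$ by $\chi$, we may take $\chi=1$. Put $\rho=|y|$, $\la y\ra=(1+\rho^2)^{1/2}$ and $|f|_\alpha=\sup\la y\ra^\alpha|f|$. For radial $f$ let $w[f]=\rho^{-d}\int_0^\rho f(s)s^{d-1}\dd s$. The deterministic system with $-\Delta v=u$ on $\R^d$ has $\nabla v=-yw[u]$ and becomes
\[
w_t=w_{\rho\rho}+\tfrac{d+1}\rho w_\rho+\rho ww_\rho+dw^2,\qquad u=dw+\rho w_\rho .
\]
It has the solution $\bar w=4/\Lambda$, where $\Lambda=\rho^2+a(1-t)$ and $a=2(d-2)$ \cite{BCKSV}. Let $\bar u>0$ and $\nabla\bar v$ be the corresponding density and field.

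\subsection{The linearized equation}
\begin{lemma}\label{lem:lin}
There are $C$ and $\eps\in(0,1/4]$, depending only on $d$, with the following property. Let $1/2\le t<1$. Let $\eta$ be a radial mild solution of the equation linearized at $\bar u$, bounded in $|\cdot|_{3/2}$ on $[0,t]$, with $|\eta(0)|_{3/2}\le1$. Then, for $c=\eta(t,0)/\bar u_t(t,0)$,
\[
|\eta(t,y)-c\bar u_t(t,y)|\le C(1-t)^{\eps-1}\la y/\sqrt{1-t}\,\ra^{-3/2}.
\]
\end{lemma}
\begin{proof}
Both $w[\eta]$ and $\bar w_t=4a/\Lambda^2$ solve the linearized equation for $w$. So $f=w[\eta]/\bar w_t$ and $g=f_\rho/\rho$ satisfy
\[
f_t=f_{\rho\rho}+\Bigl(\frac{d+1}\rho-\frac{4\rho}\Lambda\Bigr)f_\rho,\qquad
g_t=g_{\rho\rho}+\Bigl(\frac{d+3}\rho-\frac{4\rho}\Lambda\Bigr)g_\rho-\frac{8a(1-t)}{\Lambda^2}g .
\]
Gronwall's inequality gives $|\eta|_{3/2}\le C$ up to time $1/2$. With interior regularity near the origin, this gives $|g(1/2,y)|\le C\la y\ra^{1/2}$. In the variable $\xi=\rho/\sqrt{1-t}$, the operator acting on $g$ is
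\[
\mathcal B=\partial_\xi^2+\Bigl(\frac{d+3}\xi-\frac\xi2-\frac{4\xi}{\xi^2+a}\Bigr)\partial_\xi-\frac{8a}{(\xi^2+a)^2}.
\]
We have $\mathcal B1<0$ everywhere, and $\mathcal B\la\xi\ra^{1/2}\le-\frac18\la\xi\ra^{1/2}$ for large $\xi$. Hence $\Gamma=1+\eps_1\la\xi\ra^{1/2}$ satisfies $\mathcal B\Gamma\le-\eps\Gamma$ for small $\eps_1,\eps>0$. The maximum principle in $\R^{d+4}$ gives $|g|\le C(1-t)^\eps\la\xi\ra^{1/2}$. As $c=f(t,0)$, it follows that
$|f-c|+|\rho f_\rho|\le C(1-t)^{1+\eps}\la\xi\ra^{5/2}$.
Finally, $\eta-c\bar u_t=(f-c)\bar u_t+\rho f_\rho\bar w_t$ and $|\bar u_t|+\bar w_t\le C(1-t)^{-2}\la\xi\ra^{-4}$.
\end{proof}

\subsection{One rescaling step}
At scale $\lambda\le1$ we replace $(u,v)$ by $(\lambda^2u,v)(\lambda^2t,\lambda y)$. The domain becomes $\D/\lambda$, the noise becomes $\sigma_0\lambda^{3-2r}u^r\dd W$, and $\tau v_t=\Delta v-\lambda^2v+u$.

Let $S$ be the Neumann heat semigroup of $\D/\lambda$ and $P(h)=e^{-\lambda^2h}S(h)$. By scaling, the kernel of $P$ and its first two derivatives satisfy Gaussian bounds uniformly in $h>0$ and $\lambda$. They converge locally to those of the free kernel as $\lambda\to0$. The signal generated by a source $f$ is
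\[
\mathcal Vf(t)=\int_0^{t/\tau}P(h)f(t-\tau h)\dd h,
\]
where $t/0=\infty$. A radial function has zero gradient at the origin. So, for radial $f$ and $\alpha\in\{3/2,2\}$,
\[
|\nabla P(h)f(y)|\le C|f|_\alpha\min\{h^{-1/2}\la y\ra^{-\alpha},\,|y|h^{-1-\alpha/2}\},
\]
and therefore
\begin{equation}\label{eq:V}
|\nabla\mathcal Vf(t)|_{\alpha-1}\le C\sup_{s\le t}|f(s)|_\alpha .
\end{equation}
Dominated convergence also gives the following fact.
\begin{itemize}
\item[($*$)] Let $\lambda,\tau\to0$. If $f_n$ is bounded in $|\cdot|_{3/2}$ and converges to a continuous $f$, locally uniformly for $t>0$, then $\nabla\mathcal Vf_n(t)\to-yw[f(t)]$ locally uniformly in $y$ for each $t>0$.
\end{itemize}
Since the ball is convex, $|\nabla S(h)f|\le S(h)|\nabla f|$, whence
\begin{equation}\label{eq:v0}
|\nabla P(h)f(y)|\le C|\nabla f|_{1/2}(\la y\ra+\sqrt h)^{-1/2}.
\end{equation}

Put $L=1+|\nabla\bar v(0)|_{1/2}$. Call a radial state \emph{$\delta$-close at scale $\lambda$} if, after rescaling, $|u-\bar u(0)|_{3/2}\le\delta$ and, when $\tau>0$, $|\nabla v|_{1/2}\le L$. Let $Z$ be the stochastic convolution in the rescaled equation, with its integrand switched off once $|u-\bar u|_{3/2}$ reaches $1$.

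\begin{lemma}\label{lem:step}
There are $t_*<1$ and small $\delta,\eps_0>0$, depending only on $d$, with the following property. Suppose that the initial state is $\delta$-close at scale $\lambda$, and that $\lambda$, $\tau$ and $\sup_{t\le t_*}|Z|_{3/2}$ are at most $\eps_0$. Then the rescaled solution exists up to time $t_*$, and at that time the state is $\delta$-close at a scale $\lambda'\le\lambda/2$.
\end{lemma}
\begin{proof}
We take $t_*$ close to $1$. Constants $C_*$ may depend on $t_*$, while constants $C$ do not. Put $e=u-\bar u$ and $v=v^0+\mathcal Ve$, where $v^0=P(t/\tau)v(0)+\mathcal V\bar u$; the first term is absent if $\tau=0$. Then
\begin{gather}
e=S(t)e(0)-\int_0^tS(t-s)\diver(\bar u\nabla\mathcal Ve+e\nabla v)\dd s+\mathcal R+Z,\label{eq:e}\\
\mathcal R=S(t)\bar u(0)-\int_0^tS(t-s)\diver(\bar u\nabla v^0)\dd s-\bar u(t).\notag
\end{gather}
By \eqref{eq:V}, \eqref{eq:v0} and ($*$), $\mathcal R$ is bounded in $|\cdot|_2$ and tends to zero locally uniformly as $\lambda,\tau\to0$. Thus $\sup_t|\mathcal R|_{3/2}\to0$, uniformly over the initial states.

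Suppose the lemma fails. We then have counterexamples with $\delta_n,\lambda_n,\tau_n\to0$ and $|\mathcal R|_{3/2}+|Z|_{3/2}\le\delta_n^2$. The singular Gronwall inequality in \eqref{eq:e} gives $|e|_{3/2}\le C_*\delta_n$. In particular the solution exists on $[0,t_*]$. Put $\eta_n=e/\delta_n$. The flux in \eqref{eq:e} is $O(C_*\delta_n\la y\ra^{-2})$, so
\begin{equation}\label{eq:far}
|\eta_n(t_*,y)|\le(C+C_*\delta_n)\la y\ra^{-3/2}+C_*\la y\ra^{-2}.
\end{equation}
By heat smoothing, a subsequence of $\eta_n$ converges locally uniformly for $t>0$, and weakly-$*$ at $t=0$. By ($*$), the limit satisfies the hypotheses of Lemma~\ref{lem:lin}. Use that lemma on a large fixed ball and \eqref{eq:far} outside it. For large $n$ we obtain
\[
|\eta_n(t_*)-c\bar u_t(t_*)|\le C(1-t_*)^{\eps-1}\la y/\sqrt{1-t_*}\,\ra^{-3/2},\qquad|c|\le C_*.
\]
Let $\kappa=(1-t_*-c\delta_n)^{1/2}$. We have $\kappa^2\bar u(t_*+c\delta_n,\kappa y)=\bar u(0,y)$, so Taylor's formula gives
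\[
|\kappa^2u(t_*,\kappa\,\cdot)-\bar u(0)|_{3/2}\le C(1-t_*)^\eps\delta_n+C_*\delta_n^2\le\delta_n .
\]
Also $\kappa\nabla v(t_*,\kappa y)\to\nabla\bar v(0,y)$ locally uniformly. For $|y|\ge1$, \eqref{eq:V} and \eqref{eq:v0} give
\[
\la y\ra^{1/2}\kappa|\nabla v(t_*,\kappa y)|\le CL\kappa^{1/2}+C_*\delta_n+C_*|y|^{-1/2}.
\]
Hence the state is $\delta_n$-close at scale $\kappa\lambda_n$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub} for $d\ge3$]
Take $\tau_d=\eps_0$. The integrand $g$ of $Z$ satisfies $|g|_{3/2}\le C\lambda^{3-2r}$. By factorization \cite{DPZ},
\[
Z(t)=c\int_0^t(t-s)^{-3/4}S(t-s)Z_1(s)\dd s,\qquad Z_1(s)=\int_0^s(s-s')^{-1/4}S(s-s')g\dd W_{s'} .
\]
The Burkholder inequality gives $\E|\la y\ra^{3/2}Z_1(s,y)|^q\le C\lambda^{(3-2r)q}$. Moreover $|S(h)f|_{3/2}\le Ch^{-d/(2q)}\|\la\cdot\ra^{3/2}f\|_q$ for $h\le1$. For large $q$ we obtain
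$\E\sup_t|Z|_{3/2}^q\le C\lambda^{(3-2r)q-d}\le C\lambda$.

Start from $u_0=\lambda_0^{-2}\bar u(0,\cdot/\lambda_0)$ and, if $\tau>0$, $v_0=0$. With probability at least $1-C\sum_k2^{-k}\lambda_0$, Lemma~\ref{lem:step} applies infinitely many times. The steps then take total time at most $2\lambda_0^2$, and $\|u\|_\infty$ is unbounded on that interval. Take $\lambda_0$ small.
\end{proof}

\section{The two-dimensional case \texorpdfstring{$r<3/2$}{r<3/2}}\label{sec:two}
Let $d=2$, $\tau=0$ and $\chi=1$. Following \cite{JL}, put $s=|x|^2$ and
$(m,\mu,H)(s)=\frac12\int_0^s(u,v,u^r)\dd s'$. Then
\begin{equation}\label{eq:m}
\mathrm dm=[4sm_{ss}+2(m-\mu)m_s]\dd t+\sigma_0H\dd W .
\end{equation}
We stop when the local martingale $m(1)$ reaches a level $M_1$, on which constants may depend. Before that time $0\le\mu\le Cs^{1/2}$, because $\|v\|_2\le C\|u\|_1$, and $\E\int H(1)^2\dd t\le C$. Let $F_S=S^{-1}\int_0^Sm\dd s$ and $h_S=S^{-1}\int_0^SH\dd s$. Integrating \eqref{eq:m}, we find
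\begin{equation}\label{eq:F}
\mathrm dF_S\ge S^{-1}m(S)\bigl(m(S)-4-CS^{1/2}\bigr)\dd t+\sigma_0h_S\dd W,\qquad m(S)\ge F_S .
\end{equation}

Set $\kappa=\max\{2r-2,1/2\}$ and $\theta=1-\kappa>0$, so that $u^r\le u+u^{1+\kappa/2}$. Fix $\eta>0$ small compared with $\theta$. For small $S$ put
\[
S'=S^{1+\eta},\quad e=S^\eta,\quad e'=(S')^\eta,\quad\eps=S^{5\eta},\quad S''=\eps S'/32,\quad t_1=(M_1+1)S/e .
\]
We write $\lesssim$ for inequality up to a factor $CS^{-k\eta}$, where $k$ is an absolute constant. Time integrals are stopped at $t_1\wedge\zeta$ at the latest.

\subsection{Noise generated by subcritical mass}
\begin{lemma}\label{lem:2d}
We have
\[
\E\int\bigl(H(S)-H(S'')\bigr)^2\dd t+\E\int\ind_{\{F_{S'}\le4-\eps\}}H(S'')^2\dd t\lesssim S^\theta .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the annulus.} Let $\phi$ be a cutoff equal to $1$ on $[S'',S]$ and supported in $[S''/2,2S]$. The drift of $\int m^2\phi$ is at most $-8\int sm_s^2\phi+C+CSH(1)^2$. Since $m_s=u/2$,
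\begin{equation}\label{eq:ann}
\E\int\!\!\int_{S''}^Su^2\dd s\dd t\lesssim1 .
\end{equation}
H\"older's inequality gives $(H(S)-H(S''))^2\le C(1+\int_{S''}^Su^2)^\kappa$. A second application, in time and probability, proves the first bound.

\emph{Step 2: interpolation.} Let $D(s)=\int_0^sz^\theta u^2\dd z$. Splitting at $z_1$ and using H\"older's inequality, we get
\[
\int_0^su^{1+\kappa/2}\le CD^{1/2+\kappa/4}z_1^{\kappa^2/4}+C(Dz_1^{-\theta})^{\kappa/2}m^{1-\kappa/2}.
\]
The choice $z_1^\kappa=m^2/D$ gives
\begin{equation}\label{eq:HD}
H(s)^2\le Cm(s)^\kappa(1+D(s)).
\end{equation}

\emph{Step 3: a Lyapunov functional.} If $F_{S'}\le4-\eps/2$, then $m\le4-\eps/4$ on $[0,2S'']$, since $m$ is nondecreasing. In this range let
\[
q=\frac m{4-m},\quad\gamma=q^\kappa,\quad\xi_0=m-\frac{m^2}4,\quad\varsigma=\frac{sm_s}{\xi_0},\quad
\mathcal A=\int\Bigl(\int_0^{m}\gamma\Bigr)s^{-\kappa}\psi\dd s .
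\]
Here $\psi$ is a nonincreasing cutoff, equal to $1$ on $[0,S'']$ and to $0$ beyond $2S''$. We have $\gamma'=\kappa\gamma/\xi_0$, and direct computation gives
\begin{gather*}
-4\gamma's^\theta m_s^2+(2m-4\theta)\gamma s^{-\kappa}m_s=-4\kappa\gamma\xi_0(\varsigma-1)^2s^{-\kappa-1}-\partial_s(4\gamma\xi_0s^{-\kappa}),\\
q^2(\varsigma-1)^2s^{-\kappa-1}\ge q^2\varsigma^2s^{-\kappa-1}-\partial_s(q^2s^{-\kappa}).
\end{gather*}
Moreover $\gamma\xi_0\ge c\eps^3q^2$ and $q\varsigma\ge sm_s/4$. Integrate by parts in \eqref{eq:m}. The term containing $\mu$ is nonpositive, and the terms containing $\psi'$ are $\lesssim S^{-\kappa}$. So the drift in \eqref{eq:m} contributes at most $-c\eps^3D(S'')+R_1$ to $\mathrm d\mathcal A/\mathrm dt$, with $R_1\lesssim S^{-\kappa}$.

Since $\gamma'\lesssim m^{\kappa-1}$ and $\kappa\ge1/2$, \eqref{eq:HD} shows that the It\^o correction is $\lesssim S^\theta(1+D(2S''))$. (The formula is justified by first replacing $\gamma(m)$ with $\gamma(m+\delta)-\gamma(\delta)$.) The part $S^\theta D(S'')$ is absorbed, and \eqref{eq:ann} controls the rest.

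Let $\varphi$ be a nonincreasing cutoff equal to $1$ below $4-\eps$ and to $0$ above $4-\eps/2$. Apply It\^o's formula to $\varphi(F_{S'})\mathcal A\ge0$. We have $\mathcal A\lesssim S^\theta$, its noise coefficient is $\lesssim S^\theta H(1)$, and the drift of $F_{S'}$ is at least $-C/S'$. So the terms with derivatives of $\varphi$ are bounded above by a quantity $\lesssim S^\theta(S^{-1}+H(1)^2)$. Hence $\E\int\varphi D(S'')\dd t\lesssim S^\theta$, and \eqref{eq:HD} gives the second bound.
\end{proof}

\subsection{Passage to smaller scales}
\begin{proof}[Proof of Theorem~\ref{thm:sub} for $d=2$]
Suppose that $F_S\ge4+e$ initially, and stop also when $F_{S'}\ge4+e'$. We claim that no stop, including $\zeta$, occurs by time $t_1$ with probability at most $CS^{\eta^2/2}$.

By Tanaka's formula and \eqref{eq:F}, the local martingale $N=\sigma_0\int\ind_{\{F_{S'}>4-\eps\}}h_{S'}\dd W$ satisfies
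\[
N\le(F_{S'}-4+\eps)_++Ct_1(\eps+S^{1/2})/S'\le2e' .
\]
By \eqref{eq:mart}, $[N]\le ee'$ except with probability $C(e'/e)^{1/2}=CS^{\eta^2/2}$. Now $H(S'')\le2h_{S'}$ and $h_S\le H(S)$. With Lemma~\ref{lem:2d}, we get $\int h_S^2\dd t\le Cee'$ outside an event of probability $CS^{\eta^2/2}$. Outside a further event of probability $Ce'/e$, the martingale part of $F_S$ stays above $-e/2$. Then \eqref{eq:F} keeps $F_S\ge4+e/2$, with drift at least $e/S$. This would give $F_S(t_1)>M_1$, which is impossible. The claim follows.

Choose smooth data with $m(1)=5$ and $F_{S_0}\ge4+S_0^\eta$, and iterate with $S_{k+1}=S_k^{1+\eta}$. Outside an event of probability $5/M_1+C\sum_kS_k^{\eta^2/2}$, either blow-up occurs during a stage or all stages succeed. The total duration is at most $C\sum_kS_k^{1-\eta}$, and $F_{S_k}\ge4$ forces $\|u\|_\infty\ge16/S_k$. Take $M_1$ large and then $S_0$ small.
\end{proof}

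\section{The critical intensity}\label{sec:crit}
\subsection{Scaling and admissible profiles}
Assume the hypotheses of Theorem~\ref{thm:crit} and put $A=4\chi/\sigma_0^2$. Thus $A>2$, and $A<34$ if $d=3$. After multiplying $u$ and $v$ by $\sigma_0^2/4$, we have $\sigma_0=2$ and $\chi=A$. Set $\mu=(3A-2)/4$ if $d=3$ and $\mu=A/2$ if $d=4$, and
\[
a=\frac{3-A}2,\qquad\beta=1+\frac{A-a}\mu,\qquad\omega=\frac{(\mu+2-A/2)^2}{2\mu},\qquad\gamma=1+\frac\omega2 .
\]
For $d=3$, $\beta=3-2/(3A-2)$, and $\omega<2$ is equivalent to $(A-2)(A-34)<0$. For $d=4$, $\beta=4-3/A$ and $\omega=4/A$. In both cases
\[
a<\tfrac12,\qquad\mu>1,\qquad2<\beta<d,\qquad\omega<\gamma<2 .
\]

At scale $\ell$ we measure time in units of $\ell^2$, rescale $W$ accordingly, and use the volume coordinate $x=\ell^{-\beta}\rho^d$, where $\rho$ is the radius. Put $n=\ell^2u$, $h=\ell^2v$ and $y=n^{-1/2}$. With
\[
\nu=\ell^{2-2\beta/d},\qquad D(x)=d^2\nu x^{2-2/d},\qquad B(t,x)=A\int_0^x(n-h),
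\]
we have $Dh_x=-\ell^2B/A$ and
\begin{align}
\mathrm dn&=[(Dn_x)_x+(Bn)_x]\dd t+2n^{3/2}\dd W,\label{eq:n}\\
\mathrm dy&=\Bigl[(Dy_x)_x-\frac{3Dy_x^2}y+By_x+\frac ay+\frac A2hy\Bigr]\dd t-\mathrm dW.\label{eq:y}
\end{align}
Where $0<y<\infty$, the function $y+W$ solves a parabolic equation pathwise. By Schauder theory it is classical and smooth in space for $t>0$, so maximum principles apply.

We choose small constants $\eta$, $\eps$, $\eps'$, in this order, and finally let $\ell\to0$. Put $G=\ell^{-\eta}$. The letter $c$ in $\ell^c$ denotes a positive exponent bounded below in terms of $A$ and $d$. We take $\eta$ so small that each of the finitely many factors $G^k$ below can be absorbed into $\ell^c$.

\begin{definition}
A radial density belongs to $\mathcal C_\ell$ if $\|u\|_1\le\ell^{-\gamma}$ and there are $0<x_1<x_2\le G$ such that:
\begin{itemize}
\item $y\le1$ for $x\le x_1$, and $y\ge2$ for $x\ge x_2$;
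\item on $[x_1,x_2]$, $y$ is smooth and rises from $1$ to $2$, with $G^{-1}\le y_x\le G$;
\item $\int_0^{x_2}n\dd x\le G^2$.
\end{itemize}
\end{definition}
For small $\ell$ this class contains smooth functions. For example, take $y$ nondecreasing, constant near $0$, equal to $x$ on $[1,2]$, and with $n=0$ for $x\ge3$.

\subsection{The Bessel flow}
Let $Y(t,\xi)$ solve $\mathrm dY=aY^{-1}\dd t-\mathrm dW$ with $Y(0,\xi)=\xi$, absorbed at zero. Put $N=Y^{-2}$ and $\Sigma=\int_0^tN$. Then $\mathrm dN=AN^2\dd t+2N^{3/2}\dd W$ and $\partial_\xi Y=e^{-a\Sigma}$. In particular $\Sigma$ decreases in $\xi$.

\begin{lemma}\label{lem:bessel}
For small $\eps$ and every $t\in[2,3]$, the following event $\mathcal E_t$ has probability at least $\eps^{(\omega+\gamma)/2}$. The path $Y(\cdot,5/4)$ is absorbed before $t$, and there are $7/4\le\xi_-<\xi_+\le15/8$ such that
\begin{gather*}
Y(t,\xi_-)=\eps/2,\qquad Y(t,\xi_+)=3\eps,\qquad\min_{[0,t]}Y(\cdot,\xi_-)\ge\eps^2,\\
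\eps^{\eta/2}\le\eps^{\beta-1}e^{(A-a)\Sigma(t,\xi)}\le\eps^{-\eta/2}\qquad(\xi_-\le\xi\le\xi_+).
\end{gather*}
\end{lemma}
\begin{proof}
With positive probability, a rapid rise of $W$ brings $Y(\cdot,5/4)$ close to zero while $Y(\cdot,7/4)$ stays near or above $1/2$. Since $a<1/2$, scaling shows that the first path is then absorbed quickly with high probability. So there is an $\mathcal F_1$-measurable event of positive probability, independent of $\eps$, on which $Y(\cdot,5/4)$ is absorbed, $Y(\cdot,7/4)$ is bounded below on $[0,1]$ by a constant, and $[Y(1,7/4),Y(1,15/8)]$ contains a fixed interval $I$.

On $[1,t]$ run the flow backwards from $\eps/2$. This gives a process independent of $\mathcal F_1$ with
$\mathrm d\hat Y=-a\hat Y^{-1}\dd s+\mathrm d\hat W$. It is a Bessel process of index $\iota=A/2-2$. Let $\hat\Sigma=\int_0^s\hat Y^{-2}$, and let $\mathbb Q$ be the law of the Bessel process of index $\mu$. On paths that avoid zero, Girsanov's theorem \cite[Chapter XI]{RY} gives
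\[
\frac{\mathrm d\Prob}{\mathrm d\mathbb Q}=\Bigl(\frac{\hat Y_s}{\hat Y_0}\Bigr)^{\iota-\mu}\exp\Bigl(\frac{\mu^2-\iota^2}2\hat\Sigma_s\Bigr).
\]
Under $\mathbb Q$, $\hat Y=\frac\eps2\exp(b_{\hat\Sigma}+\mu\hat\Sigma)$ for a Brownian motion $b$. As $\eps\to0$, the point $\hat Y_{t-1}$ lies in the middle third of $I$ with probability bounded below. With probability tending to one, $\hat Y\ge\eps^2$ and $\hat\Sigma_{t-1}=(\mu^{-1}+o(1))\log(1/\eps)$. On these events the density is $\eps^{(\mu-\iota)^2/(2\mu)+o(1)}=\eps^{\omega+o(1)}$.

Let $\hat Y'$ be the backward path from $3\eps$. The gap $\Theta=\hat Y'-\hat Y$ satisfies $\dot\Theta=a\Theta/(\hat Y\hat Y')$, so
$\Theta/\hat Y\le6\exp(-b_{\hat\Sigma}-(\mu-a_+)\hat\Sigma)$.
Since $\mu>a_+$, this tends to zero in $\mathbb Q$-probability at time $t-1$. For the same reason the difference of the two clocks, which is at most $2\int(\Theta/\hat Y)\dd\hat\Sigma$, is tight. Finally, $(A-a)/\mu=\beta-1$. All these estimates are uniform in $t\in[2,3]$.
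\end{proof}

Choose $\Sigma_*$ with $e^{-A\Sigma_*}\le\eps^\beta$. Then choose $\eps'<\eps^2$ so that, outside an event of probability $\eps^2$,
\begin{equation}\label{eq:good}
\sup_{t\le3}Y(t,2)\le1/\eps',\qquad\text{and}\qquad Y(t,\xi)=\eps'\ \Rightarrow\ \Sigma(t,\xi)\ge\Sigma_*
\end{equation}
for all $\xi\in[1,2]$ and $t\le3$. This is possible by L\'evy's modulus of continuity. Indeed, for large $j$, any crossing from $2^{-j}$ to $2^{-j-1}$ takes time at least a constant times $4^{-j}/j$, and $\sum1/j=\infty$.

\subsection{Stopped estimates}
Let $u_0\in\mathcal C_\ell$. From now on $C$ may depend on $\eps$ and $\eps'$. Lemma~\ref{lem:kato}, with $w=\pm(n-N)$, gives
\begin{equation}\label{eq:kato}
\mathrm d\int w_+\phi\le\Bigl[\int w_+\bigl(\phi_t+(D\phi_x)_x-B\phi_x+AN\phi\bigr)+\ind_-AN\int h\phi\Bigr]\dd t+\mathrm d(\text{local martingale}),
\end{equation}
where $\ind_-$ equals $1$ for the minus sign and $0$ for the plus sign. Put
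\[
\mathcal M=\int(n-N(t,2))_+\dd x,\qquad H=\int\bigl(n^{3/2}-N(t,2)^{3/2}\bigr)_+\dd x .
\]
Let $\vartheta\le3$ be the first time at which blow-up occurs or one of the following fails:
\begin{equation}\label{eq:stop}
\frac{\eps'}2\le Y(t,2)\le\frac2{\eps'},\qquad\|u\|_1\le(\eps\ell)^{-\gamma},\qquad\mathcal M\le G^3,\qquad\int_0^tH^2\le G^{9/2}.
\end{equation}
The second condition fails with probability at most $\eps^\gamma$. We have $\mathcal M(0)\le G^2$, and the noise coefficient of $\mathcal M$ is $2H$. By \eqref{eq:kato} with $\phi=1$ and \eqref{eq:gron}, the last two conditions cause the stop with probability $o(1)$. Before $\vartheta$, every interval $J$ satisfies
\begin{equation}\label{eq:J}
\int_Jn\le C|J|+\min\{G^3,|J|^{1/3}H^{2/3}\}.
\end{equation}

For radial $f\ge0$, the Green function bound and Newton's theorem give
\[
(I-\Delta_N)^{-1}f(\rho)\le C\int_\D f(z)\max\{\rho,|z|\}^{2-d}\dd z .
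\]
Split $u$ at the level $\ell^{-2}N(t,2)$. The lower part contributes at most $C(\ell^2\|u\|_1)^{2/d}\le\ell^c$ to $h$. Estimate the upper part first in $L^1$ and then in $L^{3/2}$. Since $d\le4$, we obtain
\[
h\le\ell^c(1+x^{-1/2}),\qquad v\le\ell^{c-2}+C(\ell^{2\beta-6}H^2)^{1/3}\rho^{-2/3}.
\]
Young's inequality and $\beta>2$ then give
\begin{equation}\label{eq:vbound}
v\le f(t)+C/\rho,\qquad\ell^2\int_0^\vartheta f\dd t\le\ell^c .
\end{equation}
It also follows that $h+|h_x|\le\ell^c$ on $[G^{-3},3G]$, and that $B\ge-\ell^c$ on $[0,3G]$.

For $\xi\in[5/4,15/8]$, let $X(t,\xi)$ solve $\dot X=-B(t,X)$, starting from the point of $[x_1,x_2]$ where $y(0,\cdot)=\xi$. Let $\vartheta_\xi=\vartheta\wedge\inf\{t:Y(t,\xi)\le\eps'\}$.

\begin{lemma}\label{lem:track}
There is $R_0=G^{-2}/C$ such that, with probability $1-o(1)$, for all $\xi\in[5/4,15/8]$ and $t<\vartheta_\xi$,
\[
X\ge2R_0,\qquad|y(t,x)-Y(t,\xi)|\le C/G\quad\text{if }|x-X|\le R_0 .
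\]
\end{lemma}
\begin{proof}
First fix $\xi$, and work until time $\vartheta$ or until $Y(\cdot,\xi)$ reaches $\eps'/2$. Put $\delta=G^{-2}$ and $N_\pm=N(\cdot,\xi\mp2/G)=N+O(1/G)$. Initially $N_-\le n\le N_+$ within distance $2\delta$ of $X$.

\emph{Step 1: an $L^1$ estimate.} Let $s=\nu^{1/4}$ and $b=Cs^{1/3}(1+H^{2/3})$. By \eqref{eq:J} and the bound for $h$, we have $|B(x)-B(x')|\le b$ whenever $|x-x'|\le s$. Also $\int b\dd t\le\ell^c$. Define
\[
\dot x_\pm=-B(t,x_\pm)\mp b,\quad x_\pm(0)=X(0)\pm\delta,\qquad
\phi=\varphi\Bigl(\frac{x-x_-}s\Bigr)^{16}\varphi\Bigl(\frac{x_+-x}s\Bigr)^{16},
\]
where $\varphi$ rises smoothly from $0$ to $1$ on $[-1,0]$. The choice of $b$ gives $\phi_t-B\phi_x\le0$. Moreover
\[
|(D\phi_x)_x|\le C\nu^{1/2}G^2\phi^{7/8}\le\phi+C\nu^4G^{16}\ind_{\{\phi>0\}}.
\]
So $E_\pm=\int(\pm(n-N_\pm))_+\phi$ satisfy the hypothesis of \eqref{eq:gron}, with zero initial values and sources $\nu^3$ and $\ell^c$ respectively. Except with probability $\ell^c$, the process $E_+$ does not reach $\nu^2$ and $E_-\le\ell^c$. We stop if $E_+=\nu^2$. Until then, each of the distances $k=|x_\pm-X|$ satisfies $\dot k\ge-Ck-A\nu^2-b$, and so stays above $\delta/C$. Since $B(t,0)=0$, also $x_->0$.

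\emph{Step 2: an $H^1$ estimate.} Let $\theta=\theta_0((x-X)/R)$, where $\theta_0$ is an even cutoff, nonincreasing on $[0,1]$, equal to $1$ on $[0,1/2]$ and vanishing beyond $1$. Take $R=\delta e^{-Kt}/C$ with $2R\le|x_\pm-X|$. On the support of $\theta_x$ we have $|B(x)-B(X)|\le C|x-X|$. Hence $\theta_t-B\theta_x\le0$ for large $K$. On the support of $\theta$, $D$ is comparable to $D(X)$ and $|D'|\le CD/R$. The derivative $g=n_x$ solves
\[
\mathrm dg=[(Dg)_{xx}+Bg_x+A(3n-2h)g-Anh_x]\dd t+3n^{1/2}g\dd W .
\]
So the drift of $Q=\int g^2\theta^8$ is at most
\[
-\int Dg_x^2\theta^8+CR^{-2}\int Dg^2\theta^6+C\int(1+n)g^2\theta^8+C\int n^2\theta^8 .
\]
Integration by parts and Step 1 give, for any fixed $c_1>0$,
\begin{gather*}
R^{-2}\int g^2\theta^6\le c_1\int g_x^2\theta^8+CR^{-4}\int n^2\theta^4,\qquad
\int n^2\theta^4\le C\|n\theta^4\|_\infty\le C(1+Q^{1/2}),\\
\int(n-N_+)_+g^2\theta^8\le\nu^2\|g\theta^4\|_\infty^2\le C\nu^2\int(g_x^2\theta^8+R^{-2}g^2\theta^6).
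\end{gather*}
Since $\nu^2\ll D(X)\ll R^4$, the drift is at most $C(1+Q)$. Also $Q(0)\le C$. By \eqref{eq:gron}, $Q\le G^{10}$ except with probability $CG^{-10}$. The interpolation inequality
$\|f\|_\infty\le C\|f\|_1^{1/3}\|f_x\|_2^{2/3}+C\|f\|_1/R$
now gives $|n-N|\le C/G$ for $|x-X|\le R/2$.

\emph{Step 3: all levels.} Since $B_x\ge-Ah$, the distance between two characteristics increases by at most $\ell^c$. It therefore suffices to apply Steps 1 and 2 to a grid of starting points with spacing $\delta/C$. The grid has $O(G^3)$ points, so the total exceptional probability is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:path}
On the event of Lemma~\ref{lem:track}, uniformly in $\xi$ and $t<\vartheta_\xi$:
\begin{enumerate}
\item[(i)] $(2G)^{-1}\le y_x(t,X)e^{-(A-a)\Sigma}\le2G$;
\item[(ii)] $y\ge Y-o(1)$ for $x\ge X$, and $y\le Y+o(1)$ for $x\le X$.
\end{enumerate}
\end{lemma}
\begin{proof}
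(i) Put $p=y_x$, $e=y-Y$ and $\mathcal L=\partial_t-D\partial_x^2-B\partial_x$. In the window of Lemma~\ref{lem:track}, \eqref{eq:y} gives $\mathcal Le=D'p-3Dp^2/y+o(1)$ and
\begin{equation}\label{eq:p}
\mathcal Lp=\Bigl(2D'-\frac{6Dp}y\Bigr)p_x+\Bigl((A-a)N+o(1)-\frac{3D'p}y+\frac{3Dp^2}{y^2}\Bigr)p+O(\ell^c).
\end{equation}
Let $R=R_0e^{-Kt}$, $z=(x-X)/R$ and $\theta=1-z^2$. For large $K$, $(\partial_t-B\partial_x)\theta\le0$. Suppose that
$\Phi=\log(\theta^2|p|)+ke^2-K't$
has a maximum at a positive time, at a point where $\theta^2|p|\ge G$. There $p_x/p=-2\theta_x/\theta-2kep$, and $k|e|\le1$ for small $\ell$. Therefore
\[
0\le\mathcal L\Phi\le C-K'+CD(p^2+R^{-2}\theta^{-2})-2kDp^2,
\]
with $C$ independent of $k$ and $K'$. But $R^{-2}\theta^{-2}\le p^2+R^{-4}$ and $DR^{-4}\le1$, so this is impossible for large $k$ and $K'$. Hence $|p|\le CG$ for $|z|\le1/2$.

On that smaller window, \eqref{eq:p} shows that $\tilde p=pe^{-(A-a)\Sigma}$ solves $\mathcal L\tilde p=O(\ell^c)\tilde p_x+o(1)\tilde p+O(\ell^c)$. Compare it with the barriers
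$G^{\pm1}e^{\pm\kappa t}\pm(\ell^ct+CGe^tz^2)$, for a suitable $\kappa=o(1)$. At $z=0$ this gives (i).

(ii) Both inequalities hold initially, and they hold at $x=X$ with error $C/G$. Since $h\ge0$, the function $Y-Ce^{Ct}/G$ is a subsolution of \eqref{eq:y}. This proves the first inequality. For the second, write the drift in \eqref{eq:y} in terms of the radius:
\[
\ell^2\bigl[\Delta y-3y_\rho^2/y-Av_\rho y_\rho+\tfrac A2vy\bigr]+a/y .
\]
By \eqref{eq:vbound} and $\Delta v\le v$, we have $v_\rho\le\rho f+C$. Let $\rho_0=(2G\ell^\beta)^{1/d}=o(1)$, and consider the barrier $Y+\varpi(t)+K(\rho_0-\rho)$. A first contact cannot occur at the conical point $\rho=0$. Elsewhere, for large $K$, the term $-K(d-1)/\rho$ from the Laplacian absorbs $C/\rho+CK$. So this is a strict supersolution if $\dot\varpi=C(\varpi+\rho_0+\ell^2f)$ and $\varpi(0)=C/G$. By \eqref{eq:vbound}, $\varpi=o(1)$.
\end{proof}

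\subsection{Reproduction and blow-up}
\begin{proposition}\label{prop:rep}
For all small $\ell$ and all $u_0\in\mathcal C_\ell$,
\[
\int_2^3\Prob\bigl(\zeta\le t\ell^2\ \text{ or }\ u(t\ell^2)\in\mathcal C_{\eps\ell}\bigr)\dd t\ge8\eps^2 .
\]
\end{proposition}
\begin{proof}
Suppose that $\mathcal E_t$, \eqref{eq:good} and the event of Lemma~\ref{lem:track} hold. Suppose also that $t<\vartheta$ and $H(t)^2\le G^{19/4}$. We show that the state at rescaled time $t$ lies in $\mathcal C_{\eps\ell}$. At the new scale, $y$, $x$ and $G$ are replaced by $y/\eps$, $x/\eps^\beta$ and $G\eps^{-\eta}$.

By Lemma~\ref{lem:path}(i), $y$ increases strictly from $\eps/2+o(1)$ to $3\eps+o(1)$ between $X(t,\xi_-)$ and $X(t,\xi_+)$. On this interval
\[
\tfrac12G^{-1}\eps^{\eta/2}\le\eps^{\beta-1}y_x\le2G\eps^{-\eta/2},
\]
which gives the required gradient bounds. Lemma~\ref{lem:path}(ii) gives the required inner and outer bounds.

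Next we bound the volume. Since $Y(\cdot,5/4)$ is absorbed, there is $\xi'\in(5/4,\xi_-)$ with $\min_{[0,t]}Y(\cdot,\xi')=\eps'$. Until $\vartheta_{\xi'}$, Lemma~\ref{lem:path}(ii) gives $\dot X\le-A(N-o(1))X+\ell^c$ for $X=X(\cdot,\xi')$. Afterwards $\dot X\le\ell^c$. By \eqref{eq:good}, $X(t,\xi')\le3G\eps^\beta$. For $\xi'<\xi\le\xi_+$,
\[
\partial_\xi X\le G\exp\Bigl(-A\int_0^t(n-h)(s,X)\dd s\Bigr)\le2Ge^{-A\Sigma}=2Ge^{-(A-a)\Sigma}\partial_\xi Y .
\]
As $\Sigma$ decreases in $\xi$ and $A>a$,
\[
X(t,\xi_+)\le3G\eps^\beta+6G\eps\,e^{-(A-a)\Sigma(t,\xi_+)}\le9G\eps^{\beta-\eta/2}\le G\eps^{\beta-\eta}.
\]
This is the required bound for $x_2$. By \eqref{eq:J}, the local mass at the new scale is at most $C(G+G^{1/3}H^{2/3})\le CG^{23/12}\le G^2$. The bound for $\|u\|_1$ is part of \eqref{eq:stop}.

On $\mathcal E_t$ and \eqref{eq:good}, the first condition in \eqref{eq:stop} holds up to time $t$. The set of $t<\vartheta$ with $H^2>G^{19/4}$ has measure at most $G^{-1/4}$. So the integral in the statement is at least
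$\eps^{(\omega+\gamma)/2}-\eps^\gamma-\eps^2-o(1)$. This exceeds $8\eps^2$ because $\omega<\gamma<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Put $p_0=\eps^4$. We prove by induction on $k$ that, for all small $\ell$ and all $u_0\in\mathcal C_\ell$, the norm $\|u\|_\infty$ reaches $(\eps^k\ell)^{-2}$ by time $4\ell^2$ with probability at least $p_0$. The case $k=0$ is immediate.

Assume the statement for $k$. Averaging over the offset in Proposition~\ref{prop:rep}, we find times $t_j\in[2,3]$, spaced by $4\eps^2$, such that the events
\[
\mathcal G_j=\{\zeta\le t_j\ell^2\text{ or }u(t_j\ell^2)\in\mathcal C_{\eps\ell}\}
\]
satisfy $\sum_j\Prob(\mathcal G_j)\ge2$. There are at most $\eps^{-2}$ of them. Let $\mathcal S_j$ be the event that $\|u\|_\infty$ has reached $(\eps^{k+1}\ell)^{-2}$ by time $(t_j+4\eps^2)\ell^2$. By the induction hypothesis at scale $\eps\ell$, we have $q_j:=\Prob(\mathcal S_j\mid\mathcal F_{t_j\ell^2})\ge p_0$ on $\mathcal G_j$. The variables
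$Z_j=p_0q_j^{-1}\ind_{\mathcal G_j\cap\mathcal S_j}$
lie in $[0,1]$ and have conditional mean $p_0\ind_{\mathcal G_j}$. Moreover $Z_i$ is $\mathcal F_{t_j\ell^2}$-measurable for $i<j$. Hence
\[
\Prob\Bigl(\bigcup_j\mathcal S_j\Bigr)\ge\E\Bigl[1-\prod_j(1-Z_j)\Bigr]\ge\sum_j\E Z_j-\sum_{i<j}\E Z_iZ_j\ge2p_0-\eps^{-4}p_0^2=p_0 .
\]
Since $3+4\eps^2\le4$, this completes the induction. The events in the induction decrease with $k$, so $\Prob(\zeta\le4\ell^2)\ge p_0$. As $\ell$ is arbitrarily small, the theorem follows.
\end{proof}

\end{document}
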